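# The fusion graphs of affine algebras at large level

Claude

*Autonomous unpublished manuscript*

The nonnegative integer representations (NIM-reps) of the fusion rings of affine $A_1$ are the A-D-E diagrams and the tadpoles. Their analogues for other affine algebras have been sought since 1990. We prove that for every simple Lie algebra, at every sufficiently large level, each irreducible NIM-rep comes from folding the weight lattice onto an alcove and resolving fixed points. For $A_2$ this gives the complete list at large level, which contains cylinders and Möbius bands besides the four familiar series. For simply-laced algebras at large prime height it also gives the complete list, which is governed by the subalgebras containing a principal $sl_2$.

## 1. The problem

The A-D-E pattern of Cappelli, Itzykson and Zuber [1] matches torus partition functions with graphs, and the graphs encode the boundary conditions of the theory. Gannon [2] asks what becomes of this pattern for $A_2$, $A_3$ and beyond. We answer the question for the graphs, at large level.

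Fix a simple Lie algebra $\mathfrak g$, with simply connected compact group $G$, maximal torus $T$, weight lattice $P$, Weyl group $W$ and Weyl vector $\rho$. The long roots have $(\alpha|\alpha)=2$ and span a lattice $Q^\vee$. Write $t^\mu$ for the value of $\mu\in P$ at $t\in T$. For $x\in P\otimes\mathbb R$, define $t_x\in T$ by $t_x^\mu=e^{2\pi i(x|\mu)}$. Call $t$ *regular* if $t^\alpha\ne1$ for all roots $\alpha$, or equivalently if no $w\neq1$ in $W$ fixes it.

Let $R=\mathbb Z[P]^W$, with its basis of characters $\chi_\lambda=\sum_\mu m_\lambda(\mu)e^\mu$. Fix a level $k$, define the *height* $n=k+h^\vee$, and put $T_n=\{t_{x/n}:x\in P\}$. The fusion ring $R_k$ is $R$ modulo the functions vanishing at all regular points of $T_n$. It has the basis $\chi_\lambda$, $\lambda\in P_+^k$. The problem is to find all finite sets $V$ and $V\times V$ matrices $N_\lambda$, $\lambda\in P_+^k$, such that

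- $\chi_\lambda\mapsto N_\lambda$ is a unital representation of $R_k$;
- each $N_\lambda$ has nonnegative integer entries;
- $N_{\lambda^*}=N_\lambda^T$.

Such a family is a *NIM-rep*. It is *irreducible* if it is not a direct sum of two others. We call the elements of $V$ *vertices*, and identify them with the standard orthonormal basis of $\mathbb Z^V$.

Here is the construction which will account for them. Let $\Phi$ be a reduced root system, possibly reducible, spanning a subspace $\mathfrak a$ of $P\otimes\mathbb R$. We require that **half the sum of the positive roots of $\Phi$ is $\rho$**. Fix $o\in\mathfrak a$. The hyperplanes $(\beta|x-o)\in n\mathbb Z$, for $\beta\in\Phi$, are the *walls*, and they cut $P\otimes\mathbb R$ into *alcoves*.

A *folding group* is a subgroup $\Gamma$ of the affine group $P\rtimes W$, containing the translations $nQ^\vee$, such that:

(a) $\Gamma$ permutes the walls, and its linear parts preserve $\mathfrak a$ and restrict there to the Weyl group $W(\Phi)$. Thus $\Gamma$ acts on $\mathfrak a$ through orthogonal projection.

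(b) The reflection of $\mathfrak a$ in any wall lifts to $\Gamma$, and each weight on that wall is fixed by some lift.

Let $\epsilon(\gamma)=\pm1$ be the parity of the number of walls between an alcove and its image under $\gamma$. The *folded module* $F(\Gamma)$ is spanned by symbols $[\nu]$, $\nu\in P$, with $[\gamma\nu]=\epsilon(\gamma)[\nu]$, and $[\nu]=0$ on the walls. It carries the action and inner product

$$\chi_\lambda[\nu]=\sum_\mu m_\lambda(\mu)\,[\nu+\mu],\qquad \langle[\nu],[\nu']\rangle=\sum_{\gamma\nu=\nu'}\epsilon(\gamma).$$

The weights in one alcove, one from each orbit, form an orthogonal basis. Those with nontrivial stabiliser are the *fixed points*, and the others have norm 1. The characters $\chi_\lambda$ and $\chi_{\lambda^*}$ act as adjoints, and we have a Kac–Walton formula

$$\langle\chi_\lambda[\nu],[\nu']\rangle=\sum_{\gamma\in\Gamma}\epsilon(\gamma)\,m_\lambda(\nu'-\gamma\nu).\tag{1.1}$$

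**Theorem 1.** *For each $\mathfrak g$ there are constants $k_0$ and $C$ with the following property. For every irreducible NIM-rep of level $k\ge k_0$ there are a folding group $\Gamma$, an alcove, and an isometric embedding of $R$-modules $\phi:F(\Gamma)\to\mathbb Z^V$ such that:*

- *each weight in the alcove which is not a fixed point is sent to a vertex, so that (1.1) gives all matrix entries between these vertices;*
- *every other vertex occurs in the image of a fixed point, and there are at most $C|V|/k$ such vertices.*

*In particular, if there are no fixed points then the NIM-rep is $F(\Gamma)$.*

For a given $\mathfrak g$ only finitely many $\Phi$ are possible. Indeed $\Phi$ is determined by the subgroup $W(\Phi)$ of $W$, its simple roots being $\rho-s\rho$ for the simple reflections $s$.

For $A_2$ we can list everything. A NIM-rep is then determined by the directed graph with matrix $X=N_{(1,0)}$. Consider symbols $[y,x]$, with $y\in\mathbb Z$ and $x\in\mathbb Z/d$, and put

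$$X[y,x]=[y+1,x]+[y,x+1]+[y-1,x-1],\qquad r_p(y,x)=(p-y,\;x-y-p).\tag{1.2}$$

Write $r_p^{\pm}$ for the relation $[r_p(y,x)]=\pm[y,x]$. Imposing two such relations gives a graph, whose vertices are the nonzero symbols on or between the two mirrors $y=p/2$.

**Theorem 2.** *For sufficiently large $n=k+3$, the complete list of irreducible $A_2$ NIM-reps is (using $h=n/2$):*

| Name | Description | Occurs for |
|---|---|---|
| $\mathcal A$ | the fusion ring itself | all $n$ |
| $\mathcal D$ | its $\mathbb Z_3$ orbifold, with the fixed point tripled if $3\mid n$ | all $n$ |
| $\mathcal S_d$ | $r_0^-,\ r_n^-$ | all $n$; $d=1,3$ |
| $\mathcal B_d$ | $r_0^-,\ r_h^+$ | $n$ even; $d$ any divisor of $3h$ |
| $\mathcal F_d$ | $r_1^-,\ r_{h+1}^+$ | $4\mid n$; $d=1,3$ |

*When $2d$ divides $3h$, each $[h/2,x]$ in $\mathcal B_d$ is the sum of two vertices. Each of these receives one edge from $[h/2-1,x]$, sends one to $[h/2-1,x-1]$, and sends one to a vertex of $[h/2,x+1]$. These last edges form two $d$-cycles if $d$ is odd, and one $2d$-cycle if $d$ is even.*

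The strips $\mathcal S_1,\mathcal S_3$ are the graphs usually called $\mathcal A^*,\mathcal D^*$. The $\mathcal B_d$ are cylinders and Möbius bands.

For the last theorem fix a principal subalgebra $\mathfrak s\cong sl_2$ of $\mathfrak g$, containing $\rho$ and the sum of the simple root vectors $e_i$. When $\mathfrak g$ is simply-laced, the semisimple subalgebras $\mathfrak h\supseteq\mathfrak s$ are [3] $\mathfrak s$, $\mathfrak g$, and

$$C_m\subset A_{2m-1},\quad B_m\subset A_{2m},\quad G_2\subset A_6,\quad B_{m-1}\subset D_m,\quad G_2\subset D_4,\quad F_4\subset E_6,\tag{1.3}$$

with three copies of $B_3$ in $D_4$.

**Theorem 3.** *Let $\mathfrak g$ be simply-laced and $n$ sufficiently large.*

*(i) If $n$ is odd, then $\Phi$ in Theorem 1 is the coroot system of a semisimple $\mathfrak h\supseteq\mathfrak s$.*

*(ii) If $n$ is prime, the irreducible NIM-reps are in bijection with the pairs $(\mathfrak h,Z')$, where $\mathfrak h\supseteq\mathfrak s$ is semisimple and $Z'$ is a subgroup of the centre of $G$. All are folded modules without fixed points.*

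For example, $E_8$ has exactly two irreducible NIM-reps at each large prime height.

Di Francesco and Zuber [4] began the search for these graphs, and [5] identified them with boundary conditions. NIM-reps are classified in [6] for $A_1$ and for some families of low level. Those attached to diagram automorphisms are constructed in [7], and [8] asks which subalgebras give NIM-reps at finite level. I know of no earlier classification covering infinitely many levels of an algebra of rank greater than 1.

More is known about module categories, each of which has an underlying NIM-rep. See [9] for $A_2$, and [10] for level bounds and for $sl_N$. Those results use the braiding, which a NIM-rep does not have. We assume neither a category nor a modular invariant.

## 2. The combinatorial background

Fix an irreducible NIM-rep and put $D=|W|$. All constants, and the meaning of "large", depend only on $\mathfrak g$ and on explicitly named parameters. Write $N(\chi)$ for the matrix of $\chi\in R$.

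These matrices are normal and commute. Let $H_t\subset\mathbb C^V$ be the subspace on which every $N(\chi)$ acts as $\chi(t)$, and call $t$ an *exponent* if $H_t\ne0$. Every exponent is a regular point of $T_n$.

By irreducibility, $\sum_\lambda N_\lambda$ has strictly positive entries. Its Perron–Frobenius vector $\psi$ is a common eigenvector with nonnegative eigenvalues. Orthogonality of the characters of $R_k$ then shows that its exponent is $\tau=t_{\rho/n}$, and $H_\tau=\mathbb C\psi$. We scale $\psi$ so that its largest entry is 1.

We will mostly use the orbit sums

$$E_\mu=N\Big(\sum_{w\in W}e^{w\mu}\Big),\qquad \mu\in P.$$

These are integer matrices of norm at most $D$, with $E_\mu^T=E_{-\mu}$.

Let $\mathcal H$ be the external orthogonal sum of the $H_t$ over all regular $t\in T_n$, so that each eigenspace occurs $D$ times. Let $e^\mu$ act on $H_t$ by $t^\mu$, and let $W$ permute the summands. A vertex $u$ gives a $W$-invariant vector $\tilde u\in\mathcal H$, whose components $\tilde u_t$ are its projections. Let $\pi:\mathcal H\to\mathbb C^V$ add up the components. Directly from the definitions,

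$$\pi(e^\mu\tilde u)=E_\mu u,\qquad \langle\pi\eta,u\rangle=(\eta,\tilde u),\tag{2.1}$$

$$\langle\pi\eta,\pi\eta'\rangle=\sum_{w\in W}(w\eta,\eta'),\qquad \pi(\chi\eta)=N(\chi)\,\pi\eta .\tag{2.2}$$

By (2.1), the vectors $e^\mu\tilde u$ have squared norm $D$ and span a group $L\subset\mathcal H$ on which all inner products are integers.

The first lemma uses spectral measures on the torus, as in [11]. It also uses the quantitative idempotent theorem of Green and Sanders [12]: *an integer-valued function on a finite abelian group, whose Fourier coefficients have absolute values summing to at most $D$, is a signed sum of indicator functions of cosets, with the number of terms bounded in terms of $D$ alone.*

Let $B_\ell=\{\sum c_i\omega_i:c_i\in\mathbb Z,\ 0\le c_i<\ell\}$, where the $\omega_i$ are the fundamental weights.

**Lemma 1.** *For each $\theta>0$ there is an $\ell$, independent of the level and of the NIM-rep, such that for every vertex $u$ the mean of $\|E_\mu u\|^2$ over any translate of $B_\ell$ is at most $D+\theta$.*

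*Proof.* Let $\sigma$ be the probability measure giving mass $\|\tilde u_t\|^2/D$ to $t$. For a root $\alpha$, consider

$$j\mapsto\langle E_{j\alpha}u,u\rangle=D\int (t^\alpha)^j\,d\sigma(t).$$

This function on $\mathbb Z$ is periodic and integer-valued, and its Fourier coefficients are nonnegative with sum $D$. It is therefore a signed sum of boundedly many indicator functions of residue classes.

The indicator of a class modulo $d$ has Fourier coefficients of modulus $1/d$, supported on the $d$th roots of unity. At most $2\delta d$ of these roots satisfy $0<|\arg|\le2\pi\delta$. Since $\sigma$ has no mass where $t^\alpha=1$, we get

$$\sigma\{t:\ |\arg t^\alpha|\le2\pi\delta\text{ for some root }\alpha\}=O(\delta).\tag{2.3}$$

Now

$$\|E_\mu u\|^2=D+\sum_{w\ne w'}\int (wt/w't)^\mu\,d\sigma(t).$$

Off the set in (2.3), $t$ lies in a compact set of regular elements, so $wt/w't$ stays away from 1. There the mean of $(wt/w't)^\mu$ over a translate of $B_\ell$ tends uniformly to 0 as $\ell\to\infty$. Choose $\delta$ small and then $\ell$ large. ∎

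Perron–Frobenius gives the opposite inequality wherever $\psi$ is nearly maximal. Comparing the two produces the configuration on which the whole proof rests.

**Lemma 2.** *Fix $M$. If $k$ is large, there are weights $x_1,\dots,x_M$ and vertices $u_1,\dots,u_M$ such that all the vectors $E_{x_j-x_i}u_i$ are nonnegative, and the vectors $a_i=e^{-x_i}\tilde u_i\in L$ satisfy $(a_i,a_j)=1$ for $i\ne j$.*

*Proof.* By Ramsey's theorem, choose $M'$ so that every graph on $M'$ points has a clique of size $M$ or an independent set of size $D^2+1$. Take $\theta<1/M'^2$, and take $B=B_\ell$ from Lemma 1. For large $k$, the eigenvalue of $E_\mu$ on $\psi$ is at least $D-1/(4D)$ for all $\mu\in B-B$.

Call a vertex $u$ *high* if $\psi_u\ge1-1/(4D)$. For high $u$ and $\mu\in B-B$ we have $\langle E_\mu u,\psi\rangle>D-1$. So the positive entries of $E_\mu u$ add up to at least $D$. Hence $\|E_\mu u\|^2\ge D$, with equality only if $E_\mu u$ is a sum of $D$ distinct vertices. Call $(u,\mu)$ *good* in that case. By Lemma 1 and integrality, $(u,\mu)$ is good for all but a fraction $\theta$ of the $\mu$ in any set $B-x$ with $x\in B$.

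Let $\psi_v=1$. If $(v,\mu)$ is good, all $D$ vertices in $E_\mu v$ are high. Choose $x_1,\dots,x_{M'}\in B$ independently and uniformly. When $(v,x_i)$ is good, let $u_i$ be the first vertex of $E_{x_i}v$ in some fixed order. With probability at least $1-M'^2\theta>0$, all the pairs $(v,x_i)$ and $(u_i,x_j-x_i)$, $i\neq j$, are good. Fix such a choice.

Then $(a_i,\tilde v)=1$, and $(a_i,a_j)=\langle E_{x_j-x_i}u_i,u_j\rangle\in\{0,1\}$ for $i\ne j$. By Bessel's inequality applied to $\tilde v$, at most $D^2$ of the $a_i$ are mutually orthogonal. Hence some $M$ of them have all mutual products 1. ∎

## 3. The proof of the classification

We first prove Theorem 1. Replacing a large clique by a single new vector is an idea of Hoffman [13]. Here the mean of the $a_i$ behaves like a vector of norm 1 in an integral lattice, and its stabiliser up to sign will be $\Gamma$.

**Step 1: the group.** Put $\xi=\frac1M\sum a_i$. In this step $o(1)$ denotes a quantity tending to 0 as $M\to\infty$, uniformly in everything except $\mathfrak g$.

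We have $\|\xi\|^2=1+(D-1)/M$. The Gram matrix of the $a_i-\xi$ is $D-1$ times a projection, so

$$\sum_i|(a_i-\xi,\eta)|^2\le D\|\eta\|^2\qquad\text{for all }\eta\in\mathcal H.$$

Thus $(\xi,\eta)$ lies within $\|\eta\|\sqrt{D/M}$ of some $(a_i,\eta)$, which is an integer when $\eta\in L$.

Let the affine map $g:\nu\mapsto w\nu+b$ act on $\mathcal H$ as $e^{-b}w$. This is a unitary action of $P\rtimes W$ which preserves $L$ and is trivial on $nQ^\vee$. Applying the last observation twice, $(g\xi,\xi)$ is within $o(1)$ of some $(\xi,g^{-1}a_i)$, and hence of an integer $\epsilon(g)\in\{0,\pm1\}$. If $\epsilon(g)\neq0$ then $\|g\xi-\epsilon(g)\xi\|=o(1)$. So for large $M$,

$$\Gamma=\{g:\epsilon(g)\ne0\}$$

is a group containing $nQ^\vee$, and $\epsilon$ is a character of it, trivial on $nQ^\vee$.

The vector $\pi(e^\nu\xi)$ is the mean of the integer vectors $E_{\nu-x_i}u_i$, so its $\ell^1$ norm is at most $D^2$. Each of its entries $(\xi,e^{-\nu}\tilde u)$ is within $o(1)$ of an integer. Let $\phi(\nu)\in\mathbb Z^V$ be the result of rounding all entries. The rounding error has $\ell^1$ norm at most $D^2$ and $\ell^\infty$ norm $o(1)$, so its Euclidean norm is $o(1)$.

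By (2.2), the following hold up to $o(1)$, where in (3.1) $\lambda$ is a fundamental weight:

$$N(\chi_\lambda)\,\phi(\nu)=\sum_\mu m_\lambda(\mu)\,\phi(\nu+\mu),\tag{3.1}$$

$$\langle\phi(\nu),\phi(\nu')\rangle=\sum_{\gamma\in\Gamma,\ \gamma\nu=\nu'}\epsilon(\gamma).\tag{3.2}$$

Both sides are integral. So we can fix $M$, depending only on $\mathfrak g$, for which both identities are exact. The fundamental characters generate $R$, so (3.1) then holds for all $\lambda$.

From (3.2) we get $\phi(\gamma\nu)=\epsilon(\gamma)\phi(\nu)$. Also, $\phi(\nu)$ is plus or minus a vertex whenever the stabiliser $\Gamma_\nu$ is trivial. Finally, Lemma 2 shows that $\phi(x_1)$ is nonnegative with $u_1$-entry at least 1.

**Step 2: the exponents.** Call $F:P\to\mathbb C$ *equivariant* if $F(\gamma\nu)=\epsilon(\gamma)F(\nu)$. Call it an *eigenfunction for $t$* if $\sum_\mu m_\lambda(\mu)F(\nu+\mu)=\chi_\lambda(t)F(\nu)$ for all $\lambda$ and $\nu$.

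By (3.2), the $\phi(\nu)$ from different orbits are orthogonal, and $\phi(\nu)=0$ only where every equivariant function vanishes. So an equivariant $F$ equals $\langle\phi(\cdot),f\rangle$ for a unique $f$ in the span of the $\phi(\nu)$. That span is stable under the $N(\chi)$ and their transposes, so $f\in H_t$ when $F$ is an eigenfunction for $t$. This proves:

$(*)$ *If there is a nonzero equivariant eigenfunction for $t$, then $t$ is a regular point of $T_n$. For $t=\tau$, such a function is unique up to a scalar.*

Let $K$ be the group of translations in $\Gamma$, and $W_\Gamma\subset W$ the group of linear parts. The equivariant functions are spanned by the eigenfunctions

$$F_t(\nu)=\sum_{\gamma\in\Gamma/K}\epsilon(\gamma)\,t^{\gamma\nu},\qquad\text{where } t^b=\epsilon(b)\text{ for all }b\in K.\tag{3.3}$$

Clearly $F_t\ne0$ if no $w\neq1$ in $W_\Gamma$ fixes $t$.

The function $\Psi(\nu)=\langle\phi(\nu),\psi\rangle$ is an equivariant eigenfunction for $\tau$, and $\Psi(x_1)>0$. It is $nQ^\vee$-periodic, and hence a combination of the characters $w\tau$ of $P$. Replacing $\phi$ by $\phi\circ w$ and conjugating $\Gamma$, we may assume that $\tau$ itself occurs. Then

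$$\epsilon(b)=e^{2\pi i(\rho|b)/n}\qquad(b\in K).\tag{3.4}$$

**Step 3: the signs.** Let $\Lambda$ be the lattice spanned by $W_\Gamma\rho$. Let $\mathfrak a$ be its real span and $\mathrm{pr}$ the orthogonal projection onto $\mathfrak a$. Since $\rho$ is regular, $W_\Gamma$ acts faithfully on $\mathfrak a$. So $\Gamma$ acts on $\mathfrak a$ with kernel $K_0=K\cap\mathfrak a^\perp$. By (3.4), $\epsilon$ descends to $\bar\Gamma=\Gamma/K_0$, and

$$n\,\mathrm{pr}(Q^\vee)\subset\mathrm{pr}(K)\subset\tfrac n2\Lambda^* .$$

Thus $\bar\Gamma$ is crystallographic. After rescaling by $1/n$ there are finitely many possibilities for its lattice and point group. Hence there are finitely many for the rescaled group itself, up to conjugation by translations.

Call the mirror of a reflection $r\in\bar\Gamma$ a *wall* if $\epsilon(r)=-1$. Let $c$ be a chamber of the arrangement of all mirrors of $\bar\Gamma$. We claim that

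$$\epsilon(\gamma)=(-1)^{\#\{\text{walls separating }c\text{ from }\gamma c\}}.\tag{3.5}$$

Both sides are characters, and they agree on the reflections in the faces of $c$. So it suffices to show that $\epsilon$ is trivial on the stabiliser of $c$.

Call a weight $\nu$ *deep* if every $\gamma\ne1$ in $\bar\Gamma$ moves $\mathrm{pr}\,\nu$ by more than $2\max|\omega_i|$. Then $\phi(\nu)$ is a sign times a vertex. Suppose $\nu$ and $\nu+\omega_i$ are deep. By (3.1) and (3.2), only elements of $K_0$ contribute to $\langle N_{\omega_i}\phi(\nu),\phi(\nu+\omega_i)\rangle$, so this number is positive. As $N_{\omega_i}\ge0$, the two signs agree.

The fixed sets of the nontrivial elements of $\bar\Gamma$ meet $c$ in codimension at least 2. So for each of a finite set of generators $\gamma$ of the stabiliser, a generic $x\in c$ can be joined to $\gamma x$ by a path avoiding all fixed sets. Choose these paths once for each of the finitely many rescaled groups.

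For large $n$, all weights projecting within a bounded distance of the dilated paths are deep. Lift $\gamma$ to $\Gamma$. A weight $\nu$ projecting near the start of its path can then be joined to $\gamma\nu$ by steps $\pm\omega_i$ through deep weights. So $\phi(\nu)$ and $\phi(\gamma\nu)$ have the same sign, and $\epsilon(\gamma)=1$. This proves (3.5).

**Step 4: the root system.** The walls are permuted by $\bar\Gamma$, so each parallel class of walls is infinite and equally spaced. Write it as $(\beta|x)\in c_\beta+n\mathbb Z$, and let $\Phi\subset\mathfrak a$ be the set of the resulting $\pm\beta$.

This set is stable under $W_\Gamma$, which contains the reflections $s_\beta$. Put $\beta^\vee=2\beta/(\beta|\beta)$. Translation by $n\beta^\vee$ is a product of two wall reflections. It preserves each class of walls, so $(\beta'|\beta^\vee)\in\mathbb Z$, and $\Phi$ is a reduced root system in its span.

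This translation has $\epsilon=1$, so $(\rho|\beta^\vee)\in\mathbb Z$ by (3.4). The integer is nonzero, because $s_\beta$ moves $\rho$. Take as positive roots those with $(\rho|\beta)>0$, and let $\rho'$ be half their sum. Then $(\rho-\rho'|\beta)\ge0$ for all simple $\beta$, and so

$$|\rho|^2\ge|\rho'|^2+|\rho-\rho'|^2.\tag{3.6}$$

Choose a point $o$ lying on one wall for each simple root. It then lies on a wall for every root. Put

$$\Delta(\nu)=\prod_{\beta>0}\sin\frac{\pi(\beta|\nu-o)}n .$$

This function is nonzero at deep weights, and it is equivariant by (3.5). By Weyl's denominator formula it is an eigenfunction for $t_{\rho'/n}$. By $(*)$, $\rho'$ is a regular weight of $\mathfrak g$, so $|\rho'|\ge|\rho|$. Now (3.6) forces $\rho'=\rho$.

The span of $\Phi$ is $W_\Gamma$-stable and contains $\rho$, so it is $\mathfrak a$. By $(*)$, the functions $\Delta$, $\Psi$ and $F_\tau$ are proportional. Comparing the characters which occur in them gives $W_\Gamma=W(\Phi)$. This is condition (a).

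**Step 5: walls and fixed points.** Let $r\in\Gamma$ lift the reflection in a wall orthogonal to $\beta$. The weights on this wall, if any, form a coset of $P\cap\beta^\perp$. At each of them $\Psi(\nu)=0$, so $\phi(\nu)$ is not plus or minus a vertex, and $\Gamma_\nu\ne1$.

Call such a $\nu$ *generic* if the stabiliser of $\mathrm{pr}\,\nu$ in $\bar\Gamma$ has order 2. For generic $\nu$ it follows that $r\nu-\nu\in K_0$. The lattice $P\cap\beta^\perp$ comes from a finite list. So for large $n$, some $\nu$ is generic together with its translates by a basis of that lattice. The affine map $\nu\mapsto r\nu-\nu \pmod{K_0}$ therefore vanishes on the whole coset. This is condition (b).

Thus $\Gamma$ is a folding group, and by (3.1), (3.2) and (3.5), $\phi$ embeds $F(\Gamma)$ isometrically. Choose an alcove on which $\Psi>0$. Its weights with trivial stabiliser go to vertices. Applying $\sum N_\lambda$ to one of them shows that every vertex occurs in some $\phi(\nu)$.

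If $\gamma\nu\equiv\nu\pmod K$ and $\gamma$ has linear part $w\ne1$, then (3.4) confines $(w^{-1}\rho-\rho|\nu)$ to one class modulo $n/2$. So only a fraction $O(1/n)$ of $P/K$ has nontrivial stabiliser. Each such class involves at most $D$ vertices, and each of the remaining vertices comes from at most $D$ classes. This proves Theorem 1. ∎

### 3.1. The algebra $A_2$: completeness of the list

Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the weights of $(1,0)$, so that $\rho=\varepsilon_1-\varepsilon_3$. Write $t=(t_1,t_2,t_3)$, with $t_1t_2t_3=1$. The regular points of $T_n$ are those where each $t_i/t_j$, $i\ne j$, is an $n$th root of unity other than 1.

**Case 1: $\Phi$ has rank 2.** Then $\Phi$ is the root system of $A_2$. The reflections fixing $o$ preserve $P$, so $o\in P$, and we translate it to 0. Then $\Gamma$ is $nQ^\vee\rtimes W$ or $nP\rtimes W$. The first gives $\mathcal A$, and the second gives $\mathcal D$ if $3\nmid n$.

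If $3\mid n$, the second has one fixed point $f$, with $\|\phi(f)\|^2=3$. Applying $X$ to a neighbour of $f$ shows that $\phi(f)$ is nonnegative, hence a sum of three vertices. There are no edges among these, because $\langle X\phi(f),\phi(f)\rangle=0$. All other edges are fixed by (3.1). Again we get $\mathcal D$.

**Case 2: $\Phi=\{\pm2\rho\}$.** Then $K_0=d\mathbb Z\varepsilon_2$ for some $d\geq 1$. In the coordinates $\nu=y\varepsilon_1+x\varepsilon_2$, the matrix $X$ acts by (1.2). The reflections in $\Gamma$ have the form

$$(y,x)\mapsto(p-y,\;x-y+q),\qquad 2q\equiv p\pmod d,$$

where the congruence says that the square lies in $K_0$. If $d\mid3$, this reflection is $r_p$. The walls are $n/2$ apart in $y$. The group $\Gamma$ is generated by $K_0$, the reflections in two adjacent walls, and possibly a reflection of sign $+1$ halfway between them.

Suppose first that some wall has $p$ odd, say $p=1$. Then

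$$X[1,x]=[2,x]+[1,x+1]-[1,x-1+q].$$

Nonnegativity forces $q\equiv2$, so $d\mid3$. If $n$ is odd there can be no halfway reflection, and a translation gives $\mathcal S_d$. If $n=2h$, consider the function $(-1)^y$, which is an eigenfunction for the singular point $(-1,1,-1)$. It is equivariant unless the halfway reflection is present and $h$ is even. So $(*)$ leaves only $\mathcal F_d$.

Now suppose all walls have $p$ even, so that $n=2h$. Put one at $y=0$. By (b), each wall reflection has $q\equiv p/2$. The reflections in $y=0$ and $y=h$ compose to the translation $(n,h)=h(\varepsilon_1-\varepsilon_3)$. Also $(n,-n)\in nQ^\vee\subset K$. Hence $d\mid3h$.

Let $\zeta$ be a primitive $d$th root of unity, and consider the singular point $t=(\zeta,\zeta,\zeta^{-2})$. By $(*)$, if $t$ satisfies the condition in (3.3) then it is fixed by $W_\Gamma$, which means $d\mid3$.

If there is no halfway reflection, $t$ does satisfy that condition, and we get $\mathcal S_d$. Otherwise $K$ is generated by $K_0$ and a translation $(h,q)$ of sign $-1$, where $2(q+h)\equiv3h\equiv0\pmod d$. If $q\not\equiv-h$, then $d$ is even and $\zeta^{q+h}=-1$, so $t$ satisfies the condition, a contradiction. Thus the halfway reflection is $r_h$, and we have the folded module of $\mathcal B_d$.

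This module has fixed points exactly when $2d\mid3h$. Applying $X$ to $[h/2-1,x]$ shows that each $[h/2,x]$ is a sum of two vertices, and orthogonality makes these pairs disjoint. By (3.1) for $X$ and $X^T$, the edges among these $2d$ vertices match the pair at $x$ bijectively with the pair at $x+1$.

On the differences within pairs, the eigenvalues $\omega$ of $X$ are therefore the solutions of $\omega^d=1$ (two cycles) or of $\omega^d=-1$ (one cycle). The corresponding exponent is

$$t=(t_1,\omega,-t_1),\qquad (t_1/\omega)^2=(-\omega)^{-3}.\tag{3.7}$$

It is singular when $\omega=-1$. So $(-\omega)^d=-1$, which is the rule stated in Theorem 2.

### 3.2. The algebra $A_2$: existence

The NIM-reps $\mathcal A,\mathcal D,\mathcal S_1,\mathcal S_3$ are well known [4,5,9]. The graphs $\mathcal B_d$ and $\mathcal F_d$ are connected, and define representations of $R$ with $\chi_{(0,1)}\mapsto X^T$. We must check their exponents and their nonnegativity.

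By (3.3), the exponents of their folded modules satisfy $t_2^d=1$ and $(t_1/t_2)^h=(t_3/t_2)^h=-1$. For $\mathcal B_d$, the relation $r_0^-$ makes $F_t$ vanish when $t_1=t_3$. For $\mathcal F_d$, the equality $t_1=t_3$ would give $t_1/t_2=\pm1$, which is impossible as $h$ is even. In (3.7), $-\omega$ has even order and $(-\omega)^{3h}=1$. So all exponents are regular points of $T_n$, and we have representations of $R_k$.

Each has a positive eigenvector of exponent $\tau$, namely $\Delta$, halved on the split vertices. A simple current acts by an orthogonal integer matrix fixing this vector, and hence by a permutation matrix. Simple currents cyclically permute the labels

$$a=\lambda_1+1,\qquad b=\lambda_2+1,\qquad c=n-a-b.$$

So it suffices to prove $N_\lambda\ge0$ when $c\ge a,b$. In particular $a,b<h$.

For $\mathcal B_d$ write $X=Y+U$, where $U$ is the permutation raising $x$ by 1. Then $Y$ and $U$ commute and have eigenvalues $t_1+t_3$ and $t_2$. Define

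$$Y_0=0,\qquad Y_1=1,\qquad Y_{l+1}=YY_l-U^{-1}Y_{l-1}.$$

The $Y_lU^j$ are the matrices of the irreducible characters of $U(2)\subset SU(3)$. Every exponent has $t_1^h=t_3^h$, so $Y_h=0$ and $Y_{h+l}=-U^{-l}Y_{h-l}$.

For $0<l<h$ we have $Y_l\ge0$. Indeed, on the folded module $Y_l$ acts on $y$ by the $A_1$ fusion rules at height $h$. Between split vertices it vanishes for even $l$. For odd $l$ it shifts $x$ by $-(l-1)/2$, with coefficient 1 on the sums and $\pm1$ on the differences, so there it is a permutation.

The restriction of $\chi_\lambda$ to $U(2)$ has one summand for each pair $(i,j)$ with $0\le i<a$ and $0\le j<b$. That summand has dimension $i+j+1$, and its central character depends only on $i-j$. If $i+j+1=h+l$ with $l>0$, then $l\le i,j$, and the summand cancels against the one at $(i-l,j-l)$. What remains is nonnegative.

The graph $\mathcal F_3$ is $\mathcal F_1$ tensored with a 3-cycle, so consider $\mathcal F_1$. It is the integer-spin part of the $A_1$ fusion ring at height $n$, modulo the simple current, with $X$ acting as spin 1. The matrices $S_j$ of spin $j$ are nonnegative for $0\le j<h$, and $S_j=-S_{n-1-j}$. By Racah's formula [14], spin $j$ occurs in the restriction of $\chi_\lambda$ to $SO(3)$ with multiplicity

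$$f(j)=\Big\lfloor\frac{a+b-j}2\Big\rfloor_+-\Big\lfloor\frac{a-j}2\Big\rfloor_+-\Big\lfloor\frac{b-j}2\Big\rfloor_+ ,$$

where the subscript denotes the positive part. If $j\ge h$ and $f(j)\ne0$, then $j\le a+b-2$, so $j>n-1-j>c$. Beyond $c$ the function $f$ is nonincreasing, so $f(n-1-j)\ge f(j)$. Hence $N_\lambda\ge0$.

For large $n$ the graphs in the list are distinguished by $|V|$ and $\operatorname{tr}X^3$. This proves Theorem 2. ∎

### 3.3. Simply-laced algebras at odd and prime height

Let $A=\{t\in T:t^b=1\text{ for all }b\in K\}$. By (3.4), the points allowed in (3.3) form the coset $\tau A$, and $\tau^2\in A$. When $n$ is odd this coset is $z_0A$, where $z_0=\tau^n$ is central. So $(*)$ gives:

$(**)$ *Every singular element of $A$ is fixed by some $w\ne1$ in $W(\Phi)$.*

*Proof of (i).* The group $A$ contains $t_{x/n}$ for all $x\in2\Lambda$. Given a root $\alpha$ of $\mathfrak g$, take such an $x$, of bounded size and generic in $\mathfrak a\cap\alpha^\perp$. For large $n$, $(**)$ gives a $w\neq 1$ fixing $x$, so $\mathfrak a\cap\alpha^\perp$ is a mirror of $W(\Phi)$. Conversely, each mirror is fixed by a nontrivial element of $W$, so it lies in some $\alpha^\perp$. Thus the dominant chamber of $\Phi$ is the intersection of $\mathfrak a$ with that of $\mathfrak g$.

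Let $s_j$ be the simple reflections of $\Phi$, and let $I_j$ be the set of simple roots of $\mathfrak g$ vanishing on the mirror of $s_j$. The $I_j$ are disjoint. The roots in $I_j$ have the same restriction to $\mathfrak a$, since these restrictions are proportional and equal 1 at $\rho$.

The element $s_j$ lies in the parabolic subgroup $W_{I_j}$, and $(s_j\rho|\alpha)=-1$ for $\alpha\in I_j$. So it is the longest element of $W_{I_j}$. The group $W(\Phi)$ contains the element sending $\rho$ to $-\rho$, which lies in no proper standard parabolic subgroup of $W$. Hence the $I_j$ cover all the simple roots.

The simple root $\beta_j=\rho-s_j\rho$ of $\Phi$ is therefore the sum of the positive roots spanned by $I_j$. Complete $\beta_j$ and $e'_j=\sum_{i\in I_j}e_i$ to a principal triple $(e'_j,\beta_j,f'_j)$ of the corresponding Levi subalgebra. Then $[e'_j,f'_l]=\delta_{jl}\beta_j$, and $e'_j,f'_j$ have $\mathfrak a$-weights $\pm\beta_j^\vee$.

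The Serre relations follow because $\mathfrak g$ is finite-dimensional. So these elements generate a semisimple $\mathfrak h$ with Cartan subalgebra $\mathfrak a\otimes\mathbb C$ and coroot system $\Phi$. It contains $\sum e_i$ and $2\rho$ as part of a triple, and hence contains $\mathfrak s$. ∎

*Proof of (ii).* Let $n=p$ be prime. Then $T_n$ is the product of the $p$-torsion $T[p]$ and the centre. So $A=A_p\times Z'$, where $A_p$ is an $\mathbb F_p$-space and $Z'$ is central. We first show that $\mathfrak h$ and $Z'$ determine $\Gamma$.

The space $A_p$ contains the $p$-part $\tau_p$ of $\tau$, which is regular. For a root $\alpha$, the hyperplane $A_p\cap\ker\alpha$ is covered by fixed spaces, by $(**)$. As $p>D$, it equals the fixed space of a single $w_\alpha\ne1$. The $w_\alpha$ have no common nonzero fixed vector. By Maschke's theorem, $A_p$ is spanned by the lines $(1-w_\alpha)A_p$, and these are spanned by the $(1-w_\alpha)\tau_p$.

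So $A_p$ is spanned by $W(\Phi)\tau_p$. For large $p$ this span is $T_{\mathfrak a}[p]$, where $T_{\mathfrak a}$ is the torus with Lie algebra $\mathfrak a$. Writing $\nu\mapsto\bar\nu$ for restriction to the weight lattice $P_{\mathfrak h}$, we obtain

$$K=\{b\in P:\ \bar b\in pP_{\mathfrak h},\ b|_{Z'}=1\}.\tag{3.8}$$

The group $\Gamma/K$ is the graph of a cocycle $W(\Phi)\to P/K$. After conjugating by a translation, the $p$-part of this cocycle vanishes. Let $\gamma:\nu\mapsto s\nu+b$ lie in $\Gamma$, with $s$ a reflection of $\Phi$. Choose $t\in A_p$ with stabiliser $\{1,s\}$ in $W(\Phi)$.

For every $z\in z_0Z'$ the point $tz$ is singular, so $F_{tz}=0$, which says $\epsilon(\gamma)z^b=-1$. Hence $b\in K$ and $\epsilon(s)=-1$. Thus $\Gamma=K\rtimes W(\Phi)$, and we may take $o=0$.

Conversely, take any $\mathfrak h$ and $Z'$, and define $\Gamma$ in this way. Each root of $\mathfrak h$ is the restriction of a root of $\mathfrak g$, so all wall reflections lift to $\Gamma$. If $(\beta|\nu)\in p\mathbb Z$ then $\nu-s_\beta\nu\in K$. So $\Gamma$ is a folding group.

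If $w\ne1$ fixes $\bar\nu$ modulo $p$, then averaging over its powers gives a $w$-fixed weight congruent to $\bar\nu$, and so $\nu$ is on a wall. Thus there are no fixed points. By Theorem 1, every irreducible NIM-rep is one of these $F(\Gamma)$. It remains to show that each is an irreducible NIM-rep, and that they are distinct.

The exponents of $F(\Gamma)$ are the conjugates of those points of $z_0Z'\,T_{\mathfrak a}[p]$ whose $p$-part lies on no mirror of $W(\Phi)$. For $\mathfrak s$, for $\mathfrak g$, and for each case in (1.3), every root of $\mathfrak g$ restricts to a nonzero multiple of a root of $\mathfrak h$. So for large $p$ these points are regular, and $F(\Gamma)$ is an $R_k$-module.

The same fact puts each chamber of $\Phi$ inside one chamber of $\mathfrak g$. Hence $W\rho\cap\mathfrak a=W(\Phi)\rho$, and for large $p$ the exponent $\tau$ has multiplicity 1. Likewise the set of exponents determines $Z'$ and $W\mathfrak a$, hence $\mathfrak a$, and hence $\mathfrak h$, which is generated by $\mathfrak a$ and $\mathfrak s$. Irreducibility and distinctness follow once we have nonnegativity.

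For this we use three facts [15] about a simply connected semisimple group in characteristic $p$ larger than its Coxeter number:

- Tensor products and summands of tilting modules are tilting.
- A Weyl module whose $\rho$-shifted highest weight lies in the open fundamental $p$-alcove is simple and tilting.
- If a tilting module has weight multiplicities $m$, and $\nu,\nu'$ lie in that alcove, then $\sum_\gamma\det(\gamma)\,m(\nu'-\gamma\nu)\ge0$. The sum is over the affine Weyl group, and is a multiplicity in a tensor product.

Let $H$ be the simply connected group of $\mathfrak h$. For large $p$ the map $H\to G$ exists in characteristic $p$, and the fundamental modules of $G$ restrict to sums of simple Weyl modules of $H$. For $\lambda\in P_+^k$, the Weyl module of $G$ is a summand of a tensor product of fundamental modules. So its restriction to $H$ is tilting.

Choose $\nu,\nu'$ in the fundamental alcove. By (3.8), the sum (1.1) vanishes unless $\nu'-\nu-\lambda$ is trivial on $Z'$. In that case it equals the corresponding sum for the restricted module, taken over $pP_{\mathfrak h}\rtimes W(\Phi)$ with the wall-parity signs. Split this sum into cosets of the affine Weyl group of $H$, represented by symmetries of the alcove. Each coset contributes one of the nonnegative sums above. ∎

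## 4. Closing remarks

For $A_1$, folding produces the diagrams A and D and the tadpoles, but not $E_6,E_7,E_8$. Theorem 1 says that this division persists for every algebra: the graphs which do not come from a folding occur at only finitely many levels.

Higher rank does, however, bring more series than the modular invariants suggest. At large level $A_2$ has four physical invariants [16], and their diagonal entries give the exponents of $\mathcal A,\mathcal D,\mathcal S_1,\mathcal S_3$. The graphs of Theorem 2 have distinct spectra. So each of these invariants has exactly one NIM-rep, while $\mathcal B_d$ and $\mathcal F_d$ belong to none. They are the $A_2$ counterparts of the tadpoles, and their number is unbounded as the level varies. The graph $\mathcal B_1$ is the identity plus a D or tadpole diagram and may well have been noticed before. I have not found the general $\mathcal B_d$ in the literature.

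Gannon [2] discusses a conjectured McKay-like correspondence involving the finite subgroups of $G$. At large prime height, Theorem 3 gives an exact correspondence for the graphs, but with the subgroups containing a principal $SU(2)$. For $\mathfrak h=\mathfrak s$, the restriction used in §3.3 is the one familiar from symmetric fusion categories in characteristic $p$ [17]. What the theorem adds is that such restrictions account for every NIM-rep.

Three things are left open.

1. I have not estimated $k_0$. The bound coming from [12] and Ramsey's theorem would be enormous, and nothing here classifies the small levels.
2. Outside Theorems 2 and 3, I have not determined which folding groups actually give NIM-reps.
3. Theorem 1 does not say how fixed points are resolved, and the resolution need not be unique. For $A_4$ with $5\mid n$, the usual $\mathbb Z_5$ orbifold splits its fixed point into five interchangeable vertices $z_1,\dots,z_5$. Replacing the last four by the single unit vector $\frac12(z_2+\cdots+z_5)$ gives another NIM-rep with the same folding group.
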